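\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bbL}{\mathbb L}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\gN}{\mathfrak N}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\dt}{{\,\cdot\,}}
\newcommand{\cat}{{}^\frown}

\title[Upward categoricity from $\beth_{\omega_1}$]{Upward categoricity transfer from $\beth_{\omega_1}$ for $\bbL_{\aleph_1,\aleph_0}$, given a measurable cardinal}
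\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be a sentence of $\bbL_{\aleph_1,\aleph_0}$ which is categorical in some $\lambda\ge\beth_{\omega_1}$. We prove in ZFC that the Ehrenfeucht--Mostowski templates for $\psi$, of all cardinalities, have a strong form of the amalgamation property. We deduce that if there is a measurable cardinal, however far above $\lambda$, then $\psi$ is categorical in all large enough cardinals. So a measurable cardinal implies the transfer to large cardinalities in Shelah's categoricity conjecture for $\bbL_{\aleph_1,\aleph_0}$, starting from the conjectured bound.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent\S0\quad Introduction.

\smallskip\noindent\S1\quad Preliminaries.
\begin{quote}
[We define templates and their shifts, and list the results we quote.]
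\end{quote}

\noindent\S2\quad Rich templates.
\begin{quote}
[An embedding of countable templates can be reversed over any finite set (Lemma \ref{finite}). This singles out an atomic class $\cC_0$ of templates.]
\end{quote}

\noindent\S3\quad Stable classes and their pairs.
\begin{quote}
[A stable class $\cC$ has an independence relation, and its generic pairs form a new atomic class $\cC^+$. Iterating gives classes $\cC_k$ of $k$-cubes.]
\end{quote}

\noindent\S4\quad From dimension to cardinality.
\begin{quote}
[Stability of the $\cC_k$ lets us reverse embeddings of uncountable objects.]
\end{quote}

\noindent\S5\quad Stability in every dimension.
\begin{quote}
[Every $\cC_n$ is stable (Theorem \ref{allstable}). The proof takes place in a model of set theory whose $\omega_1$ is ill-founded.]
\end{quote}

\noindent\S6\quad Amalgamation and categoricity for large models.
\begin{quote}
[We return from templates to models. The measurable cardinal is used only here.]
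\end{quote}

\section{Introduction}

Our aim is the following theorem.

\begin{theorem}\label{main}
Let $\psi$ be a sentence in a countable fragment $\cF$ of $\bbL_{\aleph_1,\aleph_0}$, categorical in some $\lambda\ge\beth_{\omega_1}$. If $\kappa$ is a measurable cardinal, then:
\begin{enumerate}
\item the models of $\psi$ of cardinality $\ge\kappa$ have the amalgamation property under $\prec_\cF$;
\item $\psi$ is categorical in every $\mu\ge\beth_{(2^\kappa)^+}$.
\end{enumerate}
\end{theorem}

No relation between $\lambda$ and $\kappa$ is assumed, and no cardinal arithmetic. The cardinal $\lambda$ may be $\beth_{\omega_1}$ itself, or may have countable cofinality.

Morley's theorem \cite{Mo65a} led Shelah to conjecture that a sentence of $\bbL_{\aleph_1,\aleph_0}$ categorical in one cardinal $\ge\beth_{\omega_1}$ is categorical in all of them. In \cite{Sh87} he obtained the transfer for excellent classes, and derived excellence from categoricity in all the $\aleph_n$ under a weak form of GCH. Hart and Shelah \cite{HaSh} showed that finitely many $\aleph_n$ do not suffice. Large cardinals entered with Makkai and Shelah \cite{MaSh}, who used a strongly compact cardinal. Kolman and Shelah \cite{KoSh} proved that categoricity in some $\lambda$ above a measurable $\kappa$ gives amalgamation between $\kappa$ and $\lambda$, and the sequel \cite{Sh472} gives a downward transfer from successors. Shelah and Vasey \cite{ShVa} proved eventual categoricity from a strongly compact cardinal, and from a measurable together with the weak GCH. In all these uses of large cardinals, the categoricity cardinal has to lie above the large cardinal.

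Recently the eventual categoricity conjecture for abstract elementary classes was proved in ZFC \cite{OA1}. The threshold there comes from the axiom of replacement, with no numerical bound, and the case of $\beth_{\omega_1}$ is explicitly left open. For general abstract elementary classes the Hanf number is not a threshold under CH \cite{OA2}. A transfer at the Hanf number was announced in \cite{Es}; it conflicts with \cite{OA2}, and we do not use it.

Theorem \ref{main} starts from the conjectured bound. Almost all of its proof is in ZFC and concerns \emph{templates}, that is, Ehrenfeucht--Mostowski functors (Definitions \ref{template} and \ref{shift}).

\begin{theorem}[ZFC]\label{zfc}
Let $\psi$ and $\cF$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $P\subseteq G$ are templates, of any cardinality, then $G$ embeds over $P$ into a shift of $P$.
\item If the large enough models of $\psi$ have the amalgamation property under $\prec_\cF$, then $\psi$ is categorical in all large enough cardinals.
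\end{enumerate}
\end{theorem}

We do not prove the whole conjecture. The measurable cardinal is needed to make every large model part of a template in a functorial way, and our conclusion begins at $\beth_{(2^\kappa)^+}$ rather than at $\beth_{\omega_1}$.

Several ideas are borrowed. Clause (1) of Theorem \ref{zfc} says that every embedding of templates is \emph{nice} in the sense of \cite{KoSh}, with shifts in place of limit ultrapowers. Lemma \ref{approx} adapts Fact 2.7 and Theorem 3.1 of that paper. Trading dimension for cardinality is the method of \cite{Sh87} and \cite{ShVa}. The chain of length $\lambda^+$ in Lemma \ref{finite} comes from \cite[Ch.~IV]{Sh09}, where it needs a hypothesis on powers of $\lambda$ (see \cite{BoVa}); in \cite{OA1} embeddings are reversed using unboundedly many categoricity cardinals. The final step, from unboundedly many categoricity cardinals to a tail, is quoted from \cite{OA1}.

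Three devices allow us to start from a single small $\lambda$. The revised GCH theorem replaces the hypothesis on powers of $\lambda$ (\S2). Shifts to the left commute with shifts to the right, and this replaces the weak diamond (\S\S4, 5). Finally, $\beth_{\omega_1}$ is too small for extracting indiscernibles over an uncountable set, but a model with ill-founded $\omega_1$ provides them from the outside (\S5).

\section{Preliminaries}

\begin{assumption}
Throughout, $\psi$ is a sentence in a countable fragment $\cF$ of $\bbL_{\aleph_1,\aleph_0}$, categorical in $\lambda\ge\beth_{\omega_1}$. A \emph{model} is a model of $\psi$, and embeddings of models are $\cF$-elementary. We write $h(\theta)=\beth_{(2^\theta)^+}$.
\end{assumption}

\subsection{Templates and shifts}

\begin{definition}\label{template}
A \emph{template} is a functor $A$ from linear orders (with order embeddings) to models which commutes with directed unions, and such that some $a\in A(1)$ has different images under the two embeddings of $1$ into $2$.

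For $a\in A(n)$ and an increasing $n$-tuple $\bar u$ from $L$, let $a(\bar u)$ be the corresponding element of $A(L)$. We regard $A$ as the many-sorted structure with sorts $A(n)$, $n<\omega$, the maps between them, and the relations defined by $\cF$-formulas. Elements, cardinality and embeddings of templates refer to this structure. So embeddings are natural transformations, and $|A(L)|=|A|+|L|$ for infinite $L$.
\end{definition}

\begin{definition}\label{shift}
(1) An \emph{order functor} is a functor from linear orders to linear orders which commutes with directed unions. A \emph{shift} is an order functor $J$ with a natural inclusion $L\subseteq J(L)$. Its cardinality is that of $J(\omega)$.

(2) $A^J$ is the template $A\circ J$. So $A\subseteq A^J$ and $(A^J)^{J'}=A^{J\circ J'}$, and the latter contains both $A^J$ and $A^{J'}$. An element of $A^J$ has the form $a(\bar t)$ with $a\in A$ and $\bar t$ from some $J(n)$. We call $a$ a \emph{code} for it, and use the same notation for finite tuples. An embedding $f\colon A\to B$ induces $f^J\colon A^J\to B^J$ by acting on codes.

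(3) The \emph{basic} shifts are the right shifts $L\mapsto L+T$ and the left shifts $L\mapsto T+L$, for a fixed order $T$, and the doubling $D(L)=L\times2$. Here $L\times 2$ is ordered lexicographically and $x$ is identified with $(x,0)$. We write $A(\dt+T)$, $A(T+\dt)$ and $A^D$. Note that $A(\dt+T)(\dt+T')=A(\dt+T'+T)$, and that left shifts commute with right shifts.

(4) A shift $J$ is \emph{bounded} if, whenever $L\subseteq L'$ and $x\in L'$ is above $L$, then $x$ is above $J(L)$. In this case $J(L)+T\subseteq J(L+T)$. Left shifts, $D$, and composites of bounded shifts are bounded.
\end{definition}

\begin{observation}\label{orders}
\begin{enumerate}
\item Let $J$ be a shift and $t\in J(L)\setminus L$. Then $t$ is below all points of every $L'\supseteq L$, or is above all of them, or is \emph{attached} to some $u\in L$, meaning that it compares with all other points of every $L'$ as $u$ does.
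\item There are only countably many finitely generated shifts.
\item For a shift $J$ there are shifts $J^{(X)}$, functorial in the linear order $X$, with $J^{(1)}=J$ and $J^{(X+X')}=J^{(X)}\circ J^{(X')}$.
\item Let order functors $J_s$ be indexed by a countable tree of finite sequences and increase along branches. Then they embed compatibly into one order functor, which is generated by their images. If they are bounded shifts, so is this functor.
\end{enumerate}
\end{observation}

\begin{proof}
(1) If $t=t_0(\bar u)$, the comparison of $t$ with a point $x$ depends only on the position of $x$ relative to $\bar u$.

(2) Such a shift is determined by finitely many comparisons.

(3) For finite $X$ compose $|X|$ copies of $J$. For $X\subseteq X'$ use the inclusion of the identity functor in $J$ at the missing places. Then take directed unions. This is Gaifman's iteration \cite{Ga}.

(4) Amalgamate the linear orders $J_s(\omega)$ along the tree, and make the comparisons indiscernible by Ramsey's theorem and compactness.
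\end{proof}

\subsection{Quoted results}

\begin{fact}[Morley \cite{Mo65b}; see \cite{Ke}, \cite{Ba}]\label{morley}
Suppose we are given, for each $\alpha<\omega_1$, a model with Skolem functions of a fixed sentence of $\bbL_{\aleph_1,\aleph_0}$, and in it a well-ordered subset of cardinality $\ge\beth_\alpha$. Then there is an Ehrenfeucht--Mostowski blueprint whose models satisfy the sentence, and in which the hull of each finite increasing tuple from the skeleton is isomorphic to the hull of an increasing tuple from one of these subsets. The same holds for a single structure in a vocabulary of cardinality $\theta$, with a subset of cardinality $h(\theta)$.
\end{fact}

In particular there is a countable template.

\begin{claim}\label{extract}
Let $P$ and $G$ be countable templates, with finite tuples $\bar b$ from $P$ and $\bar c$ from $G$. Suppose that for each $\alpha<\omega_1$ there are a well-order $L$ with $|L|\ge\beth_\alpha$, an order $I\supseteq L$, and an embedding $f\colon G(L)\to P(I)$ such that $f(c_i(\bar u))=b_i(\bar u)$ for all $i$ and all $\bar u$ from $L$. Then some embedding $G\to P^J$, with $J$ countable, takes $\bar c$ to $\bar b$.
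\end{claim}

\begin{proof}
One sentence of $\bbL_{\aleph_1,\aleph_0}$ describes the structures $(L,I,G(L),P(I),f)$. Apply Fact \ref{morley} with the skeleton in $L$. Let $J(L')$ be the $I$-part of the hull of a skeleton $L'$. The $P(I)$-part of this hull is $P(J(L'))$, and we restrict $f$ to $G(L')$.
\end{proof}

\begin{fact}[The revised GCH theorem \cite{Sh460}; see \cite{AbMa}]\label{rgch}
Let $\mu\le\lambda$ be an uncountable strong limit cardinal. There are $\sigma<\mu$ and $\cP\subseteq[\lambda]^{\le\mu}$ with $|\cP|\le\lambda$ such that every subset of $\lambda$ of cardinality $\mu$ is covered by fewer than $\sigma$ members of $\cP$.
\end{fact}

The next fact is used only in \S6. The first two parts concern an abstract elementary class $K$.

\begin{fact}\label{quoted}
(1) \cite[II.1.14]{Sh09} Suppose $K$ has amalgamation in $\theta\ge\mathrm{LS}(K)$, and $N\in K_{>\theta}$ realizes all Galois types over its strong submodels of cardinality $\theta$. Then every extension of cardinality $\theta$ of such a submodel $M$ embeds into $N$ over $M$.

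(2) \cite{OA1} If $K$ is categorical in unboundedly many cardinals, then it is categorical in all large enough cardinals.

(3) \cite{Sh472} (see \cite[Fact 11.13]{Va}) Let $\kappa$ be measurable. A sentence of $\bbL_{\kappa,\aleph_0}$ which is categorical in a successor $\mu>h(\kappa)$ is categorical in every cardinal in $[h(\kappa),\mu]$.
\end{fact}

\subsection{Classes of cubes}

A \emph{$k$-cube} is a commuting diagram of templates indexed by $\{0,1\}^k$, regarded as one structure. A $(k+1)$-cube is thus a pair $(A,B)$ of $k$-cubes with $A\subseteq B$. Shifts act on all vertices at once.

A \emph{class} $\cC$ consists of all models of the Scott sentence of some countable cube. In a class, $A\prec B$ means $\bbL_{\infty,\aleph_0}$-elementary inclusion, and the corresponding embeddings are called \emph{strong}. For a finite tuple $\bar a$, $\tp(\bar a)$ is its $\bbL_{\infty,\aleph_0}$-type. There are countably many such types, each defined by a formula of $\bbL_{\aleph_1,\aleph_0}$. If we name them, $\cC$ becomes the class of atomic models of a first order theory \cite[Ch.~6]{Ba}. So $\cC$ is closed under unions of $\prec$-chains, its countable members are isomorphic and homogeneous, and every countable atomic set is contained in a member of $\cC$.

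For $A\prec B$ and $\bar b$ from $B$, $\tp(\bar b/A)$ is the function $\bar d\mapsto\tp(\bar b\bar d)$ on finite tuples from $A$. It is \emph{definable over} $\bar a\in A$ if $\tp(\bar b\bar d)$ depends only on $\tp(\bar a\bar d)$.

\section{Rich templates}

\begin{lemma}\label{finite}
Let $P\subseteq G$ be countable templates and $\bar b$ a finite tuple from $P$. Then some embedding $G\to P^J$, with $J$ countable, fixes $\bar b$.
\end{lemma}

\begin{proof}
Fix $\alpha<\omega_1$ and let $\mu=\beth_{\alpha+\omega}$, so that $2^\mu<\lambda$. By categoricity there is a continuous chain $\langle M_i:i<\lambda^+\rangle$ of models of cardinality $\lambda$ with $(M_i,M_{i+1})\cong(P(\lambda),G(\lambda))$ for all $i$. Let $M$ be its union. For each $i$ let $\cP_i\subseteq[M_i]^{\le\mu}$ be as in Fact \ref{rgch} and closed under finite unions.

For $X\in\cP_i$ there are at most $2^\mu$ models $Y\prec_\cF M$ of cardinality $\le\mu$, up to isomorphisms which preserve $X\cap Y$ pointwise. So there is $\delta<\lambda^+$ of cofinality $\mu^+$ such that:
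\begin{itemize}
\item[$(*)$] if $i<\delta$, $X\in\cP_i$, $Y\prec_\cF M$ and $|Y|\le\mu$, then $Y$ embeds into $M_\delta$ over $X\cap Y$.
\end{itemize}
Identify $(M_\delta,M_{\delta+1})$ with $(P(\lambda),G(\lambda))$. The set $P(\mu)$ lies in some $M_i$ with $i<\delta$, so it is covered by fewer than $\sigma<\mu$ members of $\cP_i$. For each entry $b$ of $\bar b$, colour the increasing tuples $\bar u$ from $\mu$ by one of these members containing $b(\bar u)$. The Erd\H os--Rado theorem gives $L\subseteq\mu$ of cardinality $\beth_\alpha$ which is homogeneous for all these colourings. So a single $X\in\cP_i$ contains all the $b(\bar u)$ with $\bar u$ from $L$. By $(*)$, $G(L)$ embeds into $P(\lambda)$ fixing these elements. Now apply Claim \ref{extract}.
\end{proof}

\begin{definition}
Finite tuples in two templates have the same \emph{type} if countable subtemplates containing them can be embedded into one template so that the tuples coincide. A template $A$ is \emph{rich} if, whenever $\bar b\in A$ has the same type as $\bar b'$ and $c'$ is in the template of $\bar b'$, there is $c\in A$ such that $\bar bc$ has the type of $\bar b'c'$.
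\end{definition}

If $\bar b\in P$ and $\bar b'\in P'$ have the same type, with $P$ and $P'$ countable, then by Lemma \ref{finite} some embedding $P'\to P^J$ takes $\bar b'$ to $\bar b$. Hence having the same type is an equivalence relation, which does not depend on the choice of subtemplates. Since shifts act on embeddings, we have the
\begin{quote}
\emph{Code principle:} the type of $a(\bar t)$ in $A^J$ depends only on $J$, $\bar t$ and the type of $a$.
\end{quote}

\begin{claim}\label{rich}
\begin{enumerate}
\item For every template $P$ there is $J$ with $|J|\le|P|$ such that $P^J$ is rich.
\item The rich templates form a class $\cC_0$. In it the two meanings of ``type'' agree, and all embeddings are strong.
\end{enumerate}
\end{claim}

\begin{proof}
By categoricity and Claim \ref{extract}, with empty tuples, any countable template embeds into a shift of any other. So the empty tuple has only one type. Also, every type is realized in $E^J$ for a fixed countable $E$ and a finitely generated $J$, so there are countably many types.

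Each requirement in the definition of ``rich'' for a tuple of $P$ is met in a countable shift of $P$. Compose these shifts, taking unions at limits, and repeat $\omega$ times. This gives (1). The finite type-preserving maps between two rich templates form a back-and-forth system, which gives (2).
\end{proof}

\begin{claim}\label{richshift}
Let $A$ be rich.
\begin{enumerate}
\item $A^H$ is rich for every basic shift $H$.
\item Every bounded shift $J$ is contained in a bounded shift $J'$ such that $A^{J'}$ is rich and $|J'|\le|A|+|J|$.
\end{enumerate}
\end{claim}

\begin{proof}
First note that for any shifts $H$ and $R$:
\begin{itemize}
\item[$(*)$] if $\bar b\in A^H$ and $c\in(A^R)^H$, then some $c'\in A^H$ has the same type as $c$ over $\bar b$.
\end{itemize}
[Why? Write $\bar b=a(\bar t)$ and $c=c_0(\bar s)$ with $a\in A$ and $c_0\in A^R$. Choose $c_0'\in A$ with $\tp(ac_0')=\tp(ac_0)$, and let $c'=c_0'(\bar s)$.]

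(1) A finite tuple involves finitely many constants, so we may assume that the order $T$ in $H$, if any, is finite. A given type over $\bar b\in A^H$ is realized in some $A^{H\circ J}$. By $(*)$ it suffices to embed $H\circ J$ over $H$ into some $R\circ H$. Let $C=H\circ J$ and
\[R(I)=C(I)+\sum_{y\in I}\bigl(C(I)+y+C(I)\bigr)+C(I).\]
By Observation \ref{orders}(1), each $s\in C(L)\setminus H(L)$ lies, uniformly in extensions of $L$, either at one end of $H(L)$ or immediately to one side of a point of $H(L)$. Send $s$ to its copy in the summand $C(H(L))\supseteq C(L)$ at that place. This map is natural and preserves the order.

(2) Take $J_1\supseteq J$ with $A^{J_1}$ rich. Write $J_1(L)=J'(L)+C(L)$, where $C(L)$ consists of the elements which are above all points of every $L'\supseteq L$. Then $J'$ is bounded and contains $J$. Also $J_1\subseteq R\circ J'$ for $R(I)=I+C(I)$. So $A^{J'}$ is rich by $(*)$.
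\end{proof}

\section{Stable classes and their pairs}

\begin{definition}
A class $\cC$ is \emph{closed} if, for $A\prec B$ in $\cC$ and each basic shift $H$:
\begin{enumerate}
\item[(a)] $A\prec A^H\in\cC$ and $A^H\prec B^H$;
\item[(b)] if $T\subseteq T'$, then $A(\dt+T)\prec A(\dt+T')$ and $A(T+\dt)\prec A(T'+\dt)$.
\end{enumerate}
It is \emph{stable} if in addition every type over a countable $A\in\cC$ is realized both in $A(\dt+\Q)$ and in $A(\Q+\dt)$.
\end{definition}

By Claim \ref{richshift}, $\cC_0$ is closed. In a closed class the code principle holds for composites of basic shifts, because tuples of the same type correspond under an isomorphism of countable strong substructures.

For the rest of this section $\cC$ is stable. So there are countably many types over a countable member. The type of $a(\bar t)$ over $A$ is definable over $a$. Hence every type over any $A\in\cC$ is definable over a finite tuple, since a failure of this would reflect to a countable $A_0\prec A$.

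If $A\prec C$, a type $p$ over $A$ has a unique extension to $C$ which is definable over a tuple from $A$, its \emph{free} extension. Uniqueness holds because every type over a finite subset of $A$ is realized in $A$. It follows that every $p$ is realized by some $a(\bar t)\in A(\dt+\Q)$, whatever the cardinality of $A$. The same $a(\bar t)$ realizes the free extension of $p$ in $C(\dt+\Q)$.

For $A\prec B,C$ inside a member of $\cC$, write $B\ind_AC$ if $\tp(\bar b/C)$ is the free extension of $\tp(\bar b/A)$ for all $\bar b\in B$. This is equivalent to:
\begin{itemize}
\item[$(\dagger)$] for all $\bar b\in B$ and $\bar d\in C$ there is $\bar d_0\in A$ with $\tp(\bar b\bar d_0)=\tp(\bar b\bar d)$.
\end{itemize}
[Why? If $\tp(\bar b/C)$ is definable over $\bar a\in A$, take $\bar d_0$ of the same type as $\bar d$ over $\bar a$. Conversely, if $\tp(\bar b/A)$ is definable over $\bar a$, then $(\dagger)$ for $\bar b\bar a$ shows that $\tp(\bar b/C)$ is too.]

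\begin{claim}\label{sym}
\begin{enumerate}
\item Let $H$ be the identity or $D$, and let $X_1$ and $X_2$ be disjoint finite orders. For $\bar b\in A(\dt+X_1)^H$ and $\bar d\in A(\dt+X_2)^H$, the type of $\bar b\bar d$ in $A(\dt+(X_1\cup X_2))^H$ does not depend on how $X_1$ and $X_2$ are interleaved. The same holds for left shifts.
\item $B\ind_AC$ if and only if $C\ind_AB$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) We may assume that $A$ is countable. It suffices to interchange adjacent points $x\in X_1$ and $y\in X_2$. Replace these two points by a copy of $\mathbb R$, and let $\bar b_r$ and $\bar d_r$ be obtained by putting $x$, respectively $y$, at $r$. If the interchange alters the type, then the $\bar b_r$ with $r$ irrational have different types over the $\bar d_q$ with $q$ rational. The latter lie in a countable member of $\cC$, a contradiction.

(2) Let $\bar b\in B$ and $\bar d\in C$, and let $a(\bar x)$ and $a'(\bar y)$ realize their types over $A$ in $A(\dt+\Q)$. If $\bar b$ is free from $C$ over $A$, then $\tp(\bar b\bar d)$ is the type of $(a(\bar x),a'(\bar y))$ in $A(\dt+\Q+\Q)$ with $\bar x<\bar y$. The value at $\bar b$ of the free extension of $\tp(\bar d/A)$ is given by the same pair with $\bar y<\bar x$. These agree by (1).
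\end{proof}

\begin{definition}
For $A\prec B$, we say $B$ is \emph{rich over} $A$ if for all $\bar b\in B$, every type $q(\bar x,y)$ over $A$ extending $\tp(\bar b/A)$ is realized by $\bar bc$ for some $c\in B$. Let $\cC^+$ be the collection of pairs $(A,B)$ with $B$ rich over $A$.
\end{definition}

\begin{claim}\label{over}
If $A\prec B$, then $B(\dt+\Q)$ and $B(\Q+\dt)$ are rich over $A$. Hence, if $B$ is countable, it embeds strongly over $A$ into $A(\dt+\Q)$ and into $A(\Q+\dt)$.
\end{claim}

\begin{proof}
We treat the right shift. A finite tuple of $B(\dt+\Q)$ lies in some $B'=B(\dt+Q')$, where $Q'$ is a final segment of $\Q$ with complement isomorphic to $\Q$. Then $B(\dt+\Q)\cong B'(\dt+\Q)$ over $B'$. So it suffices to realize $q$ in $B(\dt+\Q)$ when $\bar b\in B$.

Suppose first that $B$ is countable. For a finite tuple $\bar e$ with $A\cup\bar e$ atomic, the atomic types over $A\cup\bar e$ form a closed subset of a countable product of countable discrete sets. This set is countable, since each of its members gives a type over $A$. So its isolated points are dense. The usual construction by isolated types now gives $M\in\cC$ which is prime over $A\cup\bar b$. We may assume that $M\prec B$, and that $M$ is also strong in a model where $q$ is realized by $\bar bc'$. The type $\tp(c'/M)$ is realized in $M(\dt+\Q)\prec B(\dt+\Q)$, as required.

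In general, choose countable $A_0\prec A$ and $B_0\prec B$ with $A_0\cup\bar b\subseteq B_0$, such that $q$ and the types over $A$ of all tuples from $B_0$ are definable over tuples from $A_0$. Realize the restriction of $q$ to $A_0$ by $\bar bc$ with $c\in B_0(\dt+\Q)$. As $c$ has a code in $B_0$, $\tp(\bar bc/A)$ is definable over a tuple from $A_0$. So it equals $q$.

For the last statement, embed $B$ one element at a time.
\end{proof}

\begin{claim}\label{pairs}
\begin{enumerate}
\item $\cC^+$ is a class. An inclusion $(A,B)\subseteq(A',B')$ between its members is strong if and only if $A\prec A'$, $B\prec B'$ and $B\ind_AA'$.
\item $\cC^+$ is closed, and if $(A,B)\in\cC^+$ then $(A,B^D)\in\cC^+$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Let $(A,B),(A',B')\in\cC^+$. Suppose $\bar a\in A$ and $\bar a'\in A'$ have the same type. Then each type over $A$ which is definable over $\bar a$ has a counterpart over $A'$ with the same definition over $\bar a'$: realize it by a code, and transfer the code.

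Consider the maps $\bar a\bar b\mapsto\bar a'\bar b'$ where $\tp(\bar b/A)$ is definable over $\bar a$ and $\tp(\bar b'/A')$ is its counterpart. They form a back-and-forth system. Indeed, to add $c\in B$, first enlarge $\bar a$ so that $\tp(\bar bc/A)$ is definable over it, and enlarge $\bar a'$ to match. Then use the fact that $B'$ is rich over $A'$.

There are countably many definitions, so membership in $\cC^+$ is expressed by a sentence of $\bbL_{\aleph_1,\aleph_0}$. Hence $\cC^+$ is a class. If an inclusion satisfies the three conditions, then each finite part of it extends to a member of the back-and-forth system, so the inclusion is strong. The converse holds because types in $\cC$, and the statement ``$\tp(\bar b/A)$ is definable over $\bar a$'', are expressed by formulas of the pair.

(2) Let $H$ be basic. We show that $B^H$ is rich over $A^H$. By Claim \ref{over}, a type over $A^H$ extending that of $b(\bar t)\in B^H$ is realized in the right shift and in the left shift of $B^H$ by $\Q$. One of these has the form $B_1^H$ with $B\prec B_1$. Namely, take $B_1=B(\Q+\dt)$ if $H$ is a right shift, $B_1=B(\dt+\Q)$ if $H$ is a left shift, and $B_1=B(\dt+\Q\times2)$ if $H=D$. Let $c(\bar s)$ be the realization, with $c\in B_1$. Choose $c'\in B$ with $\tp(bc'/A)=\tp(bc/A)$. By the code principle $c'(\bar s)$ is a realization too. The same argument shows that $B^D$ is rich over $A$.

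If $B\ind_AA'$, then applying $(\dagger)$ to codes gives $B^H\ind_{A^H}(A')^H$. Finally, let $H\subseteq H'$ be the inclusion of the identity in a basic shift, or an inclusion of left shifts or of right shifts. Given $d(\bar s)\in A^{H'}$ and $b(\bar t)\in B^H$, choose $b_0\in A$ with $\tp(db_0)=\tp(db)$. Then $b_0(\bar t)$ witnesses $(\dagger)$ for $A^{H'}\ind_{A^H}B^H$. By symmetry, $(A^H,B^H)\prec(A^{H'},B^{H'})$.
\end{proof}

The next claim deals with extensions of a pair which leave its first component unchanged.

\begin{claim}\label{bottom}
\begin{enumerate}
\item Let $A\prec C$, and let $\bp=(A,C^D)\prec\bq=(A,B)$ be in $\cC^+$. If $B$ embeds strongly over $C^D$ into $C^D(\dt+T)$, then $\bq$ embeds strongly over $\bp$ into $\bp(\dt+T\times2)$. The same holds for left shifts.
\item If $\bp\prec\bq$ are countable members of $\cC^+$ with the same first component, then $\bq$ embeds strongly over $\bp$ into $\bp(\dt+\Q)$ and into $\bp(\Q+\dt)$.
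\end{enumerate}
\end{claim}

\begin{proof}
(1) Let $T'=T\times2$, so that $C^D(\dt+T)=C(\dt+T')^D$. The second component of $\bp(\dt+T')$ is $C(\dt+T'\times2)^D$, and the first component lies in it as $A(\dt+T'\times\{0\})$. Embed $B$ into $C(\dt+T'\times\{1\})^D$.

We check $(\dagger)$. Let $\bar b$ be in the image of $B$ and let $\bar d\in A(\dt+T'\times\{0\})$. They use disjoint finite sets of constants, $X_1$ and $X_0$ respectively. By Claim \ref{sym}(1) we may compute $\tp(\bar b\bar d)$ as if $X_1<X_0$. That is, we compute it in $C(\dt+X_0)^H$, where $H(L)=L\times2+X_1$. There $\bar b$ has a code $b\in C$. By the proof of Claim \ref{pairs}(2), $C\ind_AA(\dt+X_0)$. So some $\bar d_0\in A$ has $\tp(b\bar d_0)=\tp(b\bar d)$, and then $\tp(\bar b\bar d_0)=\tp(\bar b\bar d)$. The proof for left shifts is the same.

(2) The countable members of $\cC^+$ are isomorphic, so $\bp$ has the form required in (1). Now use Claim \ref{over}.
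\end{proof}

\begin{definition}
If $\cC_k$ is defined and stable, let $\cC_{k+1}=\cC_k^+$. This is a closed class of $(k+1)$-cubes.
\end{definition}

Replacing each template $A$ by $L\mapsto A(L^*)$, where $L^*$ is the reverse order, preserves $\cC_0$ and hence every $\cC_k$. It interchanges left and right shifts. So for $\cC_k$ the two halves of the definition of stability are equivalent.

\begin{claim}\label{transpose}
If $\cC_0,\dots,\cC_{n-1}$ are stable, then $\cC_n$ is invariant under permutations of the $n$ coordinates.
\end{claim}

\begin{proof}
Let $k+2\le n$ and let $A\in\cC_k$ be countable. Put $\bp=(A,A(\Q+\dt))$ and $\bp'=(A,A(\dt+\Q))$. By Claim \ref{over}, both $(\bp,\bp(\dt+\Q))$ and $(\bp',\bp'(\Q+\dt))$ belong to $\cC_{k+2}$. Each is obtained from the other by interchanging the last two coordinates. So this interchange preserves $\cC_{k+2}$. It then preserves $\cC_{k+3},\dots,\cC_n$, since $\cC^+$ is defined in terms of $\cC$ alone.
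\end{proof}

\section{From dimension to cardinality}

Let $Q_\theta$ be the sum of $\theta$ copies of $\Q$, indexed by the reverse of $\theta$. A \emph{filtration} of an object of cardinality $\theta$ is a continuous $\prec$-chain of length $\theta$, consisting of smaller objects, whose union is that object.

\begin{definition}
$R(k,\theta)$ is the following statement: if $A\prec B$ are in $\cC_k$ and $|B|\le\theta$, then $B$ embeds strongly over $A$ into $A(\dt+Q_\theta)$ and into $A(Q_\theta^*+\dt)$.
\end{definition}

\begin{theorem}\label{up}
Let $\theta>\aleph_0$. If $R(k,\nu)$ and $R(k+1,\nu)$ hold for all infinite $\nu<\theta$, then $R(k,\theta)$ holds.
\end{theorem}

\begin{proof}
By symmetry we need only treat the right shift. By Claim \ref{over} we may assume that $(A,B)\in\cC_{k+1}$. Write it as the union of a continuous $\prec$-chain $\langle(A_i,B_i):i<\theta\rangle$ with $|B_i|\le|i|+\aleph_0$. We define increasing strong embeddings
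\[r_i\colon B_i\to A_i(\dt+T_i)\quad\text{over }A_i,\]
where the $T_i$ are increasing final segments of $Q_\theta$ and $|T_i|\le|i|+\aleph_0$. For $i=0$ use $R(k,\aleph_0)$, and at limits take unions.

Suppose $r_i$ is given, and let $\nu=|i|+\aleph_0$. By $R(k+1,\nu)$ there is a strong embedding
\[e\colon(A_{i+1},B_{i+1})\to(A_i(S+\dt),B_i(S+\dt))\]
over $(A_i,B_i)$, where $S=Q_\nu^*$. Let $C=A_i(S+\dt+T_i)$. Let $u\colon B_{i+1}\to C$ be $e$ followed by the left shift of $r_i$ by $S$. Let $v\colon A_{i+1}(\dt+T_i)\to C$ be the right shift of $e\restriction A_{i+1}$ by $T_i$. Both are strong. Moreover $u=v$ on $A_{i+1}$, and $u=vr_i$ on $B_i$.

Applying $R(k,\nu)$ to $v$ gives a strong $w\colon C\to A_{i+1}(\dt+Q_\nu+T_i)$ such that $wv$ is the inclusion. Let $T_{i+1}=Q_\nu+T_i$ and $r_{i+1}=wu$. The union of the $r_i$ is as required.
\end{proof}

\begin{corollary}\label{upcor}
If $\cC_0,\dots,\cC_{n-1}$ are stable, then $R(k,\aleph_j)$ holds whenever $k+j<n$. If every $\cC_k$ is stable, then $R(k,\theta)$ holds for all $k$ and $\theta$.
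\end{corollary}

\begin{proof}
Claim \ref{over} gives $R(k,\aleph_0)$. Continue by induction on the cardinal.
\end{proof}

\section{Stability in every dimension}

\subsection{An ill-founded model}

Suppose that $\cC_0,\dots,\cC_n$ are defined, and that a countable pair $A_*\prec B_*$ in $\cC_n$ is given. Fix a countable transitive set $t$ which contains $\psi$, $\cF$, this pair, the Scott sentences of these classes and the formulas defining their types. Let $\chi=(2^\lambda)^+$.

Among the countable elementary submodels of $H(\chi)$ containing $t$ and $\lambda$, the order type of $\omega_1$ is an arbitrarily large countable ordinal. So by Lopez-Escobar's theorem \cite{LE} there is a countable model $\gN$ of the theory of $H(\chi)$, with constants for $\lambda$, $t$ and the elements of $t$, such that:
\begin{itemize}
\item $\omega$ and $t$ have no new elements in $\gN$;
\item $\omega_1^\gN$ is ill-founded.
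\end{itemize}
We call the elements of $\gN$ \emph{internal}. An internal member of $\cC_k$, of any internal cardinality, is seen from outside as a countable member of $\cC_k$ with the same types. Forming shifts gives the same result inside and outside $\gN$. In what follows, cardinalities of internal objects are computed in $\gN$.

\begin{definition}
A map between internal structures is \emph{almost internal} if it is the union of an increasing $\omega$-sequence of internal partial maps, all belonging to one internal set which is countable in $\gN$. The sequence itself need not be internal.
\end{definition}

Restrictions of almost internal maps to internal sets, and their shifts by $\Q$, are almost internal.

\begin{lemma}\label{approx}
In $\gN$, let $\theta=\aleph_n$, let $U$ be a template of cardinality $\theta^+$ with a filtration $\langle U_i:i<\theta^+\rangle$, and let $S\subseteq\theta^+$ be stationary. Then there are $\delta\in S$, an internal bounded shift $J$ of cardinality $\le\theta$, and an almost internal embedding $r\colon U_{\delta+1}\to U_\delta^J$ over $U_\delta$.
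\end{lemma}

\begin{proof}
For a linear order $O$, let $I(O)$ be the set of finite sequences of signed elements $\pm\gamma$, $\gamma\in O$. The signed elements are ordered as $O^*+O$. Sequences are ordered lexicographically, each sequence lying between its extensions by a negative entry and its extensions by a positive entry.

\smallskip\noindent\emph{Stage A: homogeneous sets.} Work in $\gN$. Fix $\alpha<\omega_1$ in the ill-founded part, and let $\nu=(\beth_{\omega(\alpha+1)})^+$. Let $\Lambda=\lambda+\nu$ and $\Gamma=\lambda+\nu^+$, as ordinal sums. Fix a countable template $E$. By categoricity there is an isomorphism $\varphi\colon U(\Lambda)\to E(I(\Gamma))$.

For finite $u\subseteq\Lambda\setminus\lambda$ choose a nonempty $O(u)\subseteq\Gamma$ of cardinality $\le\theta^+$, closed under suprema and increasing with $u$, such that
\[\varphi[U(u)]\subseteq E(I(O(u))).\]
Choose $\xi\in\Gamma\setminus\Lambda$ above all the $O(u)$, and put $O'(u)=O(u)\cup u\cup\{\xi\}$. Next choose $V(u)\subseteq\Lambda$ of cardinality $\le\theta^+$, containing $u$ and increasing with $u$, such that
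\[\varphi^{-1}[E(I(O'(u)))]\subseteq U(V(u)).\]
Let $X\subseteq\Lambda\setminus\lambda$ be a club such that $V(u)\subseteq x$ whenever $x\in X$ and $u\subseteq X\cap x$.

Colour each finite $u\subseteq X$ by the isomorphism type of the following data: the well-orders $O'(u)$ and $V(u)$; the points of $u$ and the point $\xi$; the subsets $O(v)$, $O'(v)$, $V(v)$ for $v\subseteq u$; and the two displayed restrictions of $\varphi$ and $\varphi^{-1}$. There are at most $2^{\theta^+}<\beth_\omega$ colours.

Consider the countable tree of finite decreasing sequences $s$ of ordinals below $\alpha$. By the Erd\H os--Rado theorem choose sets $X_s\subseteq X$, decreasing along branches, such that $X_s$ is homogeneous for subsets of each size $\le\lg(s)$, and $|X_s|\ge\beth_{\omega(\beta+1)}$ when $s$ ends with $\beta$.

Outside $\gN$ the tree has an infinite branch. The colours along it define order functors $O\subseteq O'$, a bounded shift $V$, and natural embeddings
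\[f\colon U\to E\circ I\circ O,\qquad g\colon E\circ I\circ O'\to U^V,\]
such that $gf$ is the inclusion. The order $O'(L)$ contains $L$ and a constant $\xi$ above $O(L)$. For each finite $m$, the values of all these objects at $m$ are internal, and are given by a single colour.

\smallskip\noindent\emph{Stage B: closure points.} In $\gN$ choose elementary submodels $Y\in Y'$ of $H(\aleph_{\omega+1})$, of cardinality $\theta$ and including $\theta$, which contain $E$, the filtration, and the tree with its colours, and such that $\delta=Y\cap\theta^+\in S$. A subscript $Y$ or $Y'$ denotes intersection with that submodel, taken at each finite $m$. Thus $U_Y=U_\delta$ and $U_{\delta+1}\subseteq U_{Y'}$. The maps $f$ and $g$ respect both intersections.

\begin{itemize}
\item[$\boxplus$] Each $y\in O(L)\setminus O_Y(L)$ has a least element $y^+$ of $O_Y(L)$ above it. If $y\in O(u)$ with $u$ finite, then $y^+\in O_Y(u)$.
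\end{itemize}
[Why? The maximum of $O(u)$ is in $Y$, so internally there is a least $y^+\in O_Y(u)$ above $y$. Suppose that $v\supseteq u$ is finite, $z\in O_Y(v)$ and $y\le z<y^+$. As $O(u)$ is closed in $O(v)$, there is a largest $z'\in O(u)$ with $z'\le z$. By elementarity $z'\in O_Y(u)$. But $y\le z'<y^+$, a contradiction.]

Let $N(L)=I(O_{Y'}(L))$. For $\eta\in N(L)$, let $x_\eta$ denote $\eta$ regarded as a point of the order $N(L)+L$. Define
\[\pi\colon N(L)\to I(O'_Y(N(L)+L))\]
as follows. If all entries of $\eta$ are from $O_Y(L)$, let $\pi(\eta)=\eta$. Otherwise write $\eta=\eta_0\cat\langle\varepsilon y\rangle\cat\rho$, where $\varepsilon$ is a sign and $y$ is the first entry not from $O_Y(L)$. Let
\[\pi(\eta)=\eta_0\cat\langle\varepsilon y^+,\,-\varepsilon\xi,\,+x_\eta\rangle.\]
By $\boxplus$, $\pi$ is natural in $L$.

The map $\pi$ preserves the order. Indeed, two sequences with the same $\eta_0$, $\varepsilon$ and $y^+$ are compared through their points $x_\eta$. In every other case the comparison is decided at or before the first new entry. It is unchanged, because no element of $O_Y(L)$ lies between $y$ and $y^+$, and because $\xi$ is above $O(L)$.

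So $g\circ E(\pi)\circ f$ embeds $U_{\delta+1}$ over $U_\delta$ into the shift of $U_\delta$ by $V_Y\circ(N+\dt)$, where $N+\dt$ is the bounded shift $L\mapsto N(L)+L$.

\smallskip\noindent\emph{Stage C: an internal target.} The functors $V_Y$ and $N$ may be external. However, each node $s$ of length $\ge2$ determines internally the parts of $V_Y$ and of $O_{Y'}$ which are generated by their values at the numbers $m\le\lg(s)/2$. Apply Observation \ref{orders}(4) inside $\gN$ to these parts, after composing the second with $I$. We get an internal bounded shift $V^*$ and an internal order functor $N^*$, both of cardinality $\le\theta$, into which $V_Y$ and $N$ embed.

Let $J=V^*\circ(N^*+\dt)$, and let $r\colon U_{\delta+1}\to U_\delta^J$ be the resulting embedding. Each value of $r$ is computed from finitely many colours on the branch. For a node $s$, let $r_s$ be the partial map given by those computations which use only colours of sets of size $\le\lg(s)/2$. The family $\langle r_s\rangle$ is internal and countable in $\gN$, and $r$ is its union along the branch.
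\end{proof}

\subsection{Dimension zero}

\begin{theorem}\label{zero}
$\cC_0$ is stable.
\end{theorem}

\begin{proof}
Let $A_*\subseteq B_*$ be countable and rich. There is a continuous chain $\langle U_i:i<\omega_1\rangle$ with $(U_i,U_{i+1})\cong(A_*,B_*)$ for all $i$. Apply Lemma \ref{approx}, with $n=0$, to such a chain in $\gN$. Seen from outside, the result is an embedding of $B_*$ over $A_*$ into a countable shift of $A_*$.

So every type over a countable rich template is realized in a finitely generated shift of it, and there are countably many such types. The count is the same over any countable template $P$. Indeed, choose a countable $J$ with $P^J$ rich, and note that $P\subseteq G$ implies $P^J\subseteq G^J$.

Now let $p$ be a type over a countable rich $A_0$, realized by $a(\bar t)\in A_0^J$ with $J$ countable. For $x\in X$, let $\bar t_x$ be the copy of $\bar t$ in the factor of $J^{(X)}$ indexed by $x$. Put $\hat J(L)=J^{(L)}(L)$, and define $c\in A_0^{\hat J}$ by
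\[c(\bar u,x)=a(\bar t_x(\bar u))\qquad(\bar u<x).\]
Let $A\supseteq A_0^{\hat J}$ be countable and rich. Let $p'$ be the type of $a(\bar t)$ over $A$ in $A^J$. Let $q$ be the type of $c(\dt,x)$ over $A$ in $A(\dt+X)$, for $x\in X$; it does not depend on $X$ or $x$.

We claim that $p'=q$. Suppose they differ at $\bar d\in A$. Let $G$ be the shift of $A_0$ by $J^{(\Q)}$, and let $\Q=X+X'$ be an irrational cut. The inclusion $J^{(X)}(L)\subseteq\hat J(L+X)$ embeds $A_0^{J^{(X)}}$ into $A(\dt+X)$. Shifting by $J^{(X')}$, we get an embedding
\[G\to A(\dt+X)^{J^{(X')}}.\]
The image of $a(\bar t_x)$ agrees with $q$ at $\bar d$ when $x\in X$, and with $p'$ when $x\in X'$. So the type of $\bar d$ over $G$ determines the cut. This gives uncountably many types over $G$, a contradiction.

Thus $p'$ is realized in $A(\dt+\Q)$. An isomorphism $A\to A_0$ fixing $a$ carries $p'$ to $p$. So $p$ is realized in $A_0(\dt+\Q)$.
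\end{proof}

\subsection{Higher dimensions}

\begin{theorem}\label{allstable}
Every $\cC_n$ is defined and stable.
\end{theorem}

\begin{proof}
Suppose that $n\ge1$, that $\cC_0,\dots,\cC_{n-1}$ are stable, and that $\cC_n$ is not. Then $R(k,\aleph_j)$ holds for $k+j<n$. Choose a countable pair $W_n=(A_*,B_*)$ with $A_*\prec B_*$ in $\cC_n$ such that:
\begin{itemize}
\item[$\otimes$] $B_*$ does not embed strongly over $A_*$ into $A_*(\dt+\Q)$ if $n$ is odd, or into $A_*(\Q+\dt)$ if $n$ is even.
\end{itemize}

\smallskip\noindent\emph{Stage A: spreading the counterexample.} Call a member of a class, of regular cardinality $\theta$, \emph{saturated} if every extension of cardinality $<\theta$ of one of its strong substructures embeds strongly into it over that substructure. Countable members count as saturated. Two saturated members of the same cardinality are isomorphic, by back-and-forth.

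For $k=n-1,\dots,0,-1$ we choose $W_k\in\cC_{k+1}$ of cardinality $\aleph_{n-k}$, with a filtration $\langle\bp_i\rangle$, such that:
\begin{enumerate}
\item[(a)] $(\bp_\delta,\bp_{\delta+1})\cong W_{k+1}$ for stationarily many $\delta$;
\item[(b)] if $k\ge0$, the first component of $W_k$ is saturated in $\cC_k$.
\end{enumerate}
Let $\theta=\aleph_{n-k-1}$. We build a continuous chain of length $\theta^+$ of members of $\cC_{k+1}$ of cardinality $\theta$. If $i$ does not have cofinality $\theta$, let $\bp_{i+1}=\bp_i(\dt+Q_\theta)$. If $\delta$ has cofinality $\theta$, then $\bp_\delta$ is saturated, since $R(k+1,\nu)$ holds for $\nu<\theta$. So $\bp_\delta$ is isomorphic to the first component of $W_{k+1}$, and we can choose $\bp_{\delta+1}$ as in (a). Clause (b) follows from $R(k,\theta)$.

From now on the $W_k$ are those constructed inside $\gN$.

\smallskip\noindent\emph{Stage B: the inductive statement.} Call a map of cubes \emph{flat} if it is the identity on one of the faces $\{w:w_j=0\}$. We prove the following for $k=0,\dots,n-1$.
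\begin{itemize}
\item[$(*)_k$] There are internal members $\bp^0,\dots,\bp^m$ of $\cC_{k+1}$, of cardinality $\aleph_{n-k}$, and flat, strong, almost internal maps $\bp^0\to\dots\to\bp^m$, such that $\bp^0\cong W_k$ in $\gN$ and $\bp^m=(A,(A^J)^D)$ with $A^J\in\cC_k$. Here $J$ is an internal shift. It is bounded if $k=0$, a right shift if $k$ is odd, and a left shift if $k>0$ is even.
\end{itemize}

For $(*)_0$, apply Lemma \ref{approx} to $U=W_{-1}$ and the stationary set in (a). Enlarge the resulting $J$ by Claim \ref{richshift}(2), and compose it with the left shift by $\Q$. By Claims \ref{over} and \ref{pairs}, $(A,(A^J)^D)\in\cC_1$ for $A=U_\delta$. The map from $(U_\delta,U_{\delta+1})$ to this pair is the identity on the first component, so it is flat and strong.

Assume $(*)_k$, and let $\theta=\aleph_{n-k-1}$. In $\gN$ choose elementary submodels $Y\in Y'$ of cardinality $\theta$, including $\theta$, which contain the $\bp^j$, $J$, the filtration of $\bp^0$, and the countable sets witnessing that the maps are almost internal. We require that $\delta=Y\cap\theta^+$ be as in (a). The maps send $\bp^j_Y$ into $\bp^{j+1}_Y$, and likewise for $Y'$.

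\smallskip\noindent\emph{Stage C: the last pair can be reversed.}
\begin{itemize}
\item[$\boxplus_1$] In $\gN$, $\bp^m_{Y'}$ embeds strongly over $\bp^m_Y$ into a shift of $\bp^m_Y$ by an order of cardinality $\le\theta$. It is a right shift if $k$ is even and a left shift if $k$ is odd.
\end{itemize}
Let $k$ be even. Then $H=J_{Y'}\circ D$ is bounded, and $\bp^m_{Y'}=(A_{Y'},A_{Y'}^H)$. By $R(k,\theta)$ there is a strong $e\colon A_{Y'}\to A_Y(\dt+T)$ over $A_Y$. Choose $\bq=(A_Y,B)\in\cC_{k+1}$ of cardinality $\theta$, where $B$ extends $A_Y^H$ (strongly, if $k>0$). Since $H(L)+T\subseteq H(L+T)$, we have maps
\[A_{Y'}^H\xrightarrow{\ e^H\ }A_Y(H(\dt)+T)\subseteq A_Y(H(\dt+T))\subseteq B(\dt+T).\]
Their composite is strong. For $k=0$ this is automatic, and for $k>0$ it holds because $\cC_k$ is closed.

Together with $e$, this composite embeds $\bp^m_{Y'}$ into $\bq(\dt+T)$ over $\bp^m_Y$. The embedding satisfies $(\dagger)$: given $a(\bar t)\in A_{Y'}^H$ and $\bar d\in A_Y(\dt+T)$, take $\bar d_0\in e[A_{Y'}]$ with the same type as $\bar d$ over $e(a)$, and use the code principle. So it is strong.

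Finally, by $R(k,\theta)$ and Claim \ref{bottom}(1), $\bq$ embeds strongly over $\bp^m_Y$ into a right shift of $\bp^m_Y$. Shift this embedding by $T$ and compose.

If $k$ is odd, then $H(L)=L\times2+T_0$ for some $T_0$, so $T+H(L)\subseteq H(T+L)$. The same proof works with left shifts.

\smallskip\noindent\emph{Stage D: from $k$ to $k+1<n$.} Now $\cC_{k+1}$ is stable. Let $r\colon\bp^j\to\bp^{j+1}$ be one of our maps, regarded as an inclusion.
\begin{itemize}
\item[$\boxplus_2$] $\bp^j_{Y'}\ind_{\bp^j_Y}\bp^{j+1}_Y$.
\end{itemize}
[Why? Let $\bar d\in\bp^{j+1}_Y$ and $\bar b\in\bp^j_{Y'}$. Some internal piece $r_0\in Y$ of $r$ is defined at $\bar b$. The type of $r_0(\bar b)\bar d$ belongs to $Y$, as there are countably many types. By elementarity some $\bar b_0\in Y$ has $\tp(r_0(\bar b_0)\bar d)=\tp(r_0(\bar b)\bar d)$. This is $(\dagger)$ with the two sides interchanged. Now apply Claim \ref{sym}(2) outside $\gN$.]

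Suppose that $k$ is even; for odd $k$ use left shifts. Applying $(\dagger)$ to codes shows that $\boxplus_2$ remains true with $\bp^j_{Y'}(\dt+\Q)$ in place of $\bp^j_{Y'}$. So we have strong maps in $\cC_{k+2}$:
\begin{multline*}
(\bp^0_\delta,\bp^0_{\delta+1})\to(\bp^0_Y,\bp^0_{Y'}(\dt+\Q))\to\dots\to(\bp^m_Y,\bp^m_{Y'}(\dt+\Q))\\
\to(\bp^m_Y,\bp^m_Y(\dt+\Q+T)^D).
\end{multline*}
The last map comes from $\boxplus_1$, for a suitable $T$. All the terms are in $\cC_{k+2}$, by (a) and Claims \ref{over} and \ref{pairs}. The first and last maps are the identity on the first component, and the others are flat in the same coordinate as before. All are almost internal. This proves $(*)_{k+1}$.

\smallskip\noindent\emph{Stage E: the contradiction.} Let $k=n-1$, and suppose that $n$ is odd; for even $n$ use left shifts. Work outside $\gN$, where all our objects are countable. By (a) we may identify $(\bp^0_\delta,\bp^0_{\delta+1})$ with $(A_*,B_*)$. We have flat strong maps
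\[A_*=\bp^0_Y\to\bp^1_Y\to\dots\to\bp^m_Y\]
in $\cC_n$. By $\boxplus_1$ we also have a strong embedding of $B_*$ into a right shift of $\bp^m_Y$ which extends their composite.

By Claim \ref{transpose}, a flat map in $\cC_n$ becomes, after renumbering the coordinates, a map in $\cC_{n-1}^+$ which is the identity on the first component. So by Claim \ref{bottom}(2), each $\bp^{j+1}_Y$ embeds strongly over $\bp^j_Y$ into $\bp^j_Y(\dt+\Q)$. Shifting and composing these embeddings, we embed $B_*$ strongly over $A_*$ into $A_*(\dt+T)$ for some countable $T$. As $T$ embeds into $\Q$, this contradicts $\otimes$.
\end{proof}

\section{Amalgamation and categoricity for large models}

\begin{proof}[Proof of Theorem \ref{zfc}(1)]
Let $P\subseteq G$. Choose $J$ with $P^J$ rich, and a rich $B\supseteq G^J$. By Theorem \ref{allstable} and Corollary \ref{upcor}, $B$ embeds over $P^J$ into a right shift of $P^J$. This is a shift of $P$.
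\end{proof}

\begin{corollary}\label{tempap}
Templates have the amalgamation property and the joint embedding property.
\end{corollary}

\begin{proof}
Let $P\subseteq G_1,G_2$. If $G_1$ embeds over $P$ into $P^J$, then $G_2^J$ is an amalgam. Any template extends to a rich one, and any two rich templates have isomorphic countable subtemplates. So joint embedding follows from amalgamation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}(2)]
Suppose that the models of cardinality $\ge\theta_0$ have the amalgamation property.
\begin{itemize}
\item[$(*)$] If $M\prec_\cF N$, $|M|=\theta\ge\theta_0$ and $|N|\ge h(\theta)$, then $N$ realizes every Galois type over $M$.
\end{itemize}
By Fact \ref{morley}, with constants for $M$, there is a template $P$ of cardinality $\theta$ such that $M\prec_\cF P(\emptyset)$ and each $P(u)$, for finite $u$, embeds into $N$ over $M$. Let the given type be realized by $c$ in a model $M'$ of cardinality $\theta$.

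Amalgamate $M'$ and $P(h(\theta))$ over $M$. Apply Fact \ref{morley} to the amalgam, with constants for $M'$, with the elements of $P$ among the Skolem functions, and with the skeleton in $h(\theta)$. This gives a template $G\supseteq P$ with $M'\prec_\cF G(\emptyset)$. By Theorem \ref{zfc}(1), $M'$ embeds over $M$ into some $P(J(\emptyset))$. The image of $c$ lies in $P(u)$ for a finite $u$. So the type is realized in $N$, proving $(*)$.

Let $\mu>\theta_0$ have countable cofinality and be closed under $h$. Let $N_1$ and $N_2$ be models of cardinality $\mu$. By $(*)$ and Fact \ref{quoted}(1), if $M\prec_\cF N_\ell$ and $\theta_0\le|M|<\mu$, then every extension of $M$ of the same cardinality embeds into $N_\ell$ over $M$.

By Fact \ref{morley} and Corollary \ref{tempap}, submodels of $N_1$ and $N_2$ of cardinality $\theta_0$ have a common extension. So a submodel of $N_1$ of cardinality $\theta_0$ embeds into $N_2$. A back-and-forth argument of length $\omega$, through submodels of cardinality $<\mu$, now gives $N_1\cong N_2$.

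Thus $\psi$ is categorical in unboundedly many cardinals, and Fact \ref{quoted}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a non-principal $\kappa$-complete ultrafilter on $\kappa$. For a model $M$ and a linear order $L$, let $\mathrm{Op}(M)(L)$ be the ultrapower of $M$ iterated along $L$, as in \cite[\S1]{KoSh}. By {\L}o\'s's theorem for $\bbL_{\kappa,\aleph_0}$, this is a model and is functorial in both $M$ and $L$. It commutes with directed unions in $L$, and $\mathrm{Op}(M)(\emptyset)=M$.

If $|M|\ge\kappa$, an injection from $\kappa$ into $M$ gives an element of $\mathrm{Op}(M)(1)$ with two different images in $\mathrm{Op}(M)(2)$. So $\mathrm{Op}(M)$ is a template.

Now let $M\prec_\cF N_1,N_2$ with $|M|\ge\kappa$. By Corollary \ref{tempap} we can amalgamate $\mathrm{Op}(N_1)$ and $\mathrm{Op}(N_2)$ over $\mathrm{Op}(M)$. Evaluating at the empty order gives an amalgam of $N_1$ and $N_2$ over $M$. This proves (1).

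By Theorem \ref{zfc}(2), $\psi$ is then categorical in all large enough cardinals, and in particular in arbitrarily large successors. Fact \ref{quoted}(3) gives (2).
\end{proof}

\begin{thebibliography}{MaSh90}

\bibitem[AM10]{AbMa} U.~Abraham and M.~Magidor, \emph{Cardinal arithmetic}, Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem[Bal09]{Ba} J.~T.~Baldwin, \emph{Categoricity}, University Lecture Series 50, Amer. Math. Soc., 2009.

\bibitem[BV15]{BoVa} W.~Boney and S.~Vasey, \emph{Categoricity and infinitary logics}, arXiv:1508.03316.

\bibitem[Esp23]{Es} C.~Esp\'indola, \emph{A complete classification of categoricity spectra of accessible categories with directed colimits}, preprint, 2023.

\bibitem[Gai67]{Ga} H.~Gaifman, \emph{Uniform extension operators for models and their applications}, Sets, Models and Recursion Theory, North-Holland, 1967, 122--155.

\bibitem[HS90]{HaSh} B.~Hart and S.~Shelah, \emph{Categoricity over $P$ for first order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$}, Israel J. Math. 70 (1990), 219--235.

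\bibitem[Kei71]{Ke} H.~J.~Keisler, \emph{Model theory for infinitary logic}, North-Holland, 1971.

\bibitem[KS96]{KoSh} O.~Kolman and S.~Shelah, \emph{Categoricity of theories in $L_{\kappa\omega}$, when $\kappa$ is a measurable cardinal. Part 1}, Fund. Math. 151 (1996), 209--240. Revised as \emph{Categoricity and amalgamation for AEC, and $\kappa$ measurable}, arXiv:math/9602216.

\bibitem[LE66]{LE} E.~G.~K.~Lopez-Escobar, \emph{On defining well-orderings}, Fund. Math. 59 (1966), 13--21.

\bibitem[MS90]{MaSh} M.~Makkai and S.~Shelah, \emph{Categoricity of theories in $L_{\kappa\omega}$, with $\kappa$ a compact cardinal}, Ann. Pure Appl. Logic 47 (1990), 41--97.

\bibitem[Mor65a]{Mo65a} M.~Morley, \emph{Categoricity in power}, Trans. Amer. Math. Soc. 114 (1965), 514--538.

\bibitem[Mor65b]{Mo65b} M.~Morley, \emph{Omitting classes of elements}, The Theory of Models, North-Holland, 1965, 265--273.

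\bibitem[OA26a]{OA1} OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem[OA26b]{OA2} OpenAI, \emph{A CH obstruction to a prescribed categoricity threshold}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem[She83]{Sh87} S.~Shelah, \emph{Classification theory for nonelementary classes, I. The number of uncountable models of $\psi\in L_{\omega_1,\omega}$, Parts A and B}, Israel J. Math. 46 (1983), 212--273.

\bibitem[She00]{Sh460} S.~Shelah, \emph{The generalized continuum hypothesis revisited}, Israel J. Math. 116 (2000), 285--321.

\bibitem[She01]{Sh472} S.~Shelah, \emph{Categoricity of theories in $L_{\kappa^*\omega}$, when $\kappa^*$ is a measurable cardinal. Part II}, Fund. Math. 170 (2001), 165--196.

\bibitem[She09]{Sh09} S.~Shelah, \emph{Classification theory for abstract elementary classes}, College Publications, 2009.

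\bibitem[SV24]{ShVa} S.~Shelah and S.~Vasey, \emph{Categoricity and multidimensional diagrams}, J. Eur. Math. Soc. 26 (2024), 2301--2372.

\bibitem[Vas17]{Va} S.~Vasey, \emph{Downward categoricity from a successor inside a good frame}, Ann. Pure Appl. Logic 168 (2017), 651--692.

\end{thebibliography}

\end{document}
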